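\documentclass[a4paper,11pt,fleqn]{article}
\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\p}{\partial}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\step}[1]{\medskip\noindent{\it #1.}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
{\theoremstyle{definition}
\newtheorem{example}{Example}
}

\begin{document}
\begin{center}
{\LARGE\bf Group classification of Gardner equations with time- and space-dependent coefficients and of their generalizations\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
We solve the group classification problem for nonlinear evolution equations of any order $r\ge3$ that are affine in the derivatives of the unknown function. The two leading coefficients are arbitrary functions of time and space, and all the others may also depend on the unknown function. There are fifteen inequivalent cases of nontrivial Lie symmetry, and the symmetry algebras are at most four-dimensional. We then find all point transformations between Gardner equations with coefficients depending on both time and space, and list explicitly the coefficients that give Lie symmetries. The known classification for time-dependent coefficients is a special case.
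\end{quote}

\section{Introduction}

Lie symmetries are among the few tools that apply to a nonlinear differential equation whether or not it is integrable. They provide reductions, exact solutions and tests of equivalence~\cite{Olver,Ovs}. If the equation contains unspecified functions, one meets the {\it group classification problem}: to find, up to point transformations, all values of these arbitrary elements for which the symmetry algebra is wider than in the generic case. The problem is most tractable for a {\it normalized} class, in which every point transformation between two equations comes from a group acting on the whole class~\cite{PKE}. Other classes can often be treated by mapping them to more convenient ones~\cite{VPS}.

We are interested in the variable coefficient Gardner equations
\begin{equation}\label{G}
u_t+k(t,x)uu_x+f(t,x)u^2u_x+g(t,x)u_r=0,\qquad fg\ne0.
\end{equation}
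Here $u_j=\p_x^ju$ and $r\ge3$ is fixed. For $r=3$ and coefficients depending on $t$ only, these equations were classified by Vaneeva, Kuriksha and Sophocleous~\cite{VKS}. Later papers allowed more general nonlinearities or higher order, but kept the coefficients independent of~$x$~\cite{RGB,GRRA,VZMB}. Equations with nonlinear dispersion and no explicit dependence on $t$ or $x$ were recently classified in~\cite{Vin}.

For coefficients depending on both variables, complete results are known for the KdV nonlinearity $uu_x$. Gazeau and Winternitz~\cite{GW} treated the counterpart of~\eqref{G} with $f=0$ and $r=3$. Opanasenko, Bihlo and Popovych~\cite{OBP} allowed any order and arbitrary linear terms. We know of no such result for the Gardner nonlinearity.

Some much wider classes have also been studied. Magadeev~\cite{Mag} described the possible contact symmetry algebras of evolution equations without constructing the equations. G\"ung\"or, Lahno and Zhdanov~\cite{GLZ} listed the equations $u_t=u_{xxx}+F(t,x,u,u_x,u_{xx})$ with low-dimensional symmetry algebras. These lists are taken modulo transformations that are nonlinear in~$u$, so they do not tell which equations of a given form have symmetries.

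In this paper we classify both the class~\eqref{G} and the class of all nonlinear equations
\begin{equation}\label{E}
u_t+\sum_{j=1}^rA^j(t,x,u)u_j+B(t,x,u)=0,\qquad A^r\ne0,\quad A^r_u=A^{r-1}_u=0.
\end{equation}
Nonlinearity means that $(A^1_u,\dots,A^{r-2}_u,B_{uu})\ne0$; the linear equations were classified in~\cite{BP}. The class~\eqref{E} contains those of~\cite{VKS,RGB,GRRA,VZMB,GW} and, for $r\ge3$, that of~\cite{OBP}.

Point transformations within both classes are found in Section~2. In Section~3.1 we classify~\eqref{E} by the algebraic method, following the scheme of~\cite{BP,OBP}; the result is Theorem~\ref{T3} with Table~1. Unlike in those papers, the dependence on~$u$ is not given in advance and has to be deduced from the structure of the algebra. In Section~3.2 we obtain the explicit classification of~\eqref{G}, which is Theorem~\ref{T4} with Table~2. The results are compared with earlier ones in the conclusion.

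The study is local. All functions are smooth, and we work near points in general position. That is, we shrink the domain when needed, so that each function under discussion either has no zeros or vanishes identically. Arguments of logarithms and bases of noninteger powers are made positive by reflections, unless an absolute value is written.

\section{Equivalence transformations}

Let $\tilde t=T$, $\tilde x=X$, $\tilde u=U$ be a point transformation between two equations from the class~\eqref{E}. For any point transformation between evolution equations of order at least two, $T$ depends on $t$ only~\cite{KS,Mag}. Hence $\Delta=X_xU_u-X_uU_x\ne0$. By the chain rule, the coefficient of $u_t$ in $\tilde u_{\tilde t}$ is $\Delta/(T_tD_xX)$, and the coefficient of $u_r$ in $\tilde u_r$ is $\Delta/(D_xX)^{r+1}$, where $D_xX=X_x+X_uu_x$. Therefore
\[
T_t\tilde A^r=(X_x+X_uu_x)^rA^r,
\]
which gives $X_u=0$. The monomial $u_xu_{r-1}$ can now come only from $\tilde u_r$, where its coefficient is $rU_{uu}/X_x^{\,r}$. Thus $U_{uu}=0$, and
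\begin{equation}\label{tr}
\tilde t=T(t),\quad \tilde x=X(t,x),\quad \tilde u=U^1(t,x)u+U^0(t,x),\qquad T_tX_xU^1\ne0.
\end{equation}

Conversely, take any transformation~\eqref{tr} and write $u=V:=V^1(t,x)\tilde u+V^0(t,x)$. Substitution into~\eqref{E} gives an equation of the same form with
\begin{equation}\label{trA}
\tilde A^j=\frac{X_x^{\,j}}{T_t}A^j+\sum_{i>j}c^{ij}A^i+\delta_{1j}\frac{X_t}{T_t},\qquad
\tilde B=\frac1{T_tV^1}\Big(B+V_t+\sum_{i=1}^rA^i\p_x^iV\Big).
\end{equation}
Here $\delta_{1j}$ is the Kronecker delta and $V$ is differentiated at fixed~$\tilde u$. The functions $c^{ij}(t,x)$ are determined by the transformation and vanish if $X_{xx}=U^1_x=0$. The constraints in~\eqref{E} and nonlinearity are preserved. This proves the first theorem.

\begin{theorem}\label{T1}
The class~\eqref{E} is normalized in the usual sense. Its equivalence group $G^\sim$ consists of the transformations~\eqref{tr},~\eqref{trA}.
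\end{theorem}

For $d\ge1$, let $\mathcal P_d$ be the subclass of~\eqref{E} in which $A^j_u=0$ for $j\ge2$, $A^1$ is a polynomial in~$u$ of degree exactly~$d$, and $B$ is a polynomial in~$u$ of degree at most $d+1$. By~\eqref{trA}, each $\mathcal P_d$ is $G^\sim$-invariant. The subclass $\mathcal P_2$ contains the equations~\eqref{G}, even after arbitrary linear terms and a forcing term are added to them.

The choice $T=t\operatorname{sgn}A^r$, $X_x=|A^r|^{-1/r}$ gives the gauge $A^r=1$. This gauge is preserved exactly when
\begin{equation}\label{gauge}
X=X^1(t)x+X^0(t),\qquad (X^1)^r=T_t.
\end{equation}
The transformation $\tilde u=U^1u$ changes $A^{r-1}$ to $A^{r-1}-rU^1_x/U^1$, so one can also set $A^{r-1}=0$. This second gauge is preserved if $U^1_x=0$. We use it only where we say so.

Now let both equations belong to the class~\eqref{G}. The condition $\tilde B=0$ reads
\[
V_t+(fV^2+kV)V_x+g\,\p_x^rV=0.
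\]
The coefficients of $\tilde u^3$ and $\tilde u^2$ give successively $V^1_x=0$ and $V^0_x=0$, and then $V_t=0$. So $\tilde u=\delta(u-c)$ with constants $\delta\ne0$ and~$c$. The coefficient of $\tilde u_{r-1}$ is now a nonzero multiple of $X_{xx}$, whence $X_{xx}=0$. It remains to require that $\tilde A^1=(X_x(fu^2+ku)+X_t)/T_t$ vanish at $u=c$. We arrive at the following description.

\begin{theorem}\label{T2}
The point transformations between equations from the class~\eqref{G} are exactly
\begin{gather*}
\tilde t=T(t),\quad \tilde x=X=X^1(t)x+X^0(t),\quad \tilde u=\delta(u-c),\\
\tilde f=\frac{X^1}{\delta^2T_t}f,\quad \tilde k=\frac{X^1}{\delta T_t}(k+2cf),\quad \tilde g=\frac{(X^1)^r}{T_t}g,
\end{gather*}
where $\delta$ and $c$ are constants, $\delta T_tX^1\ne0$, and $X_t+(c^2f+ck)X_x=0$.
\end{theorem}

For $c=0$ the functions $X^1$ and $X^0$ are constant, and the transformations act on the whole class. Transformations with a given $c\ne0$ exist if and only if $cf_{xx}+k_{xx}=0$. For coefficients depending on $t$ only and $r=3$, Theorem~\ref{T2} gives the generalized extended equivalence group of~\cite{VKS}.

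\section{Classification of Lie symmetries}

Let $\fg$ be the maximal Lie invariance algebra of an equation~\eqref{E}. The flow of each element of~$\fg$ consists of transformations~\eqref{tr}. Hence this element has the form
\[
Q=\tau(t)\p_t+\xi(t,x)\p_x+\eta\p_u,\qquad \eta=\theta(t,x)u+\psi(t,x).
\]
Both in the gauge $A^r=1$ and in the class~\eqref{G} we have $\xi_{xx}=0$, by~\eqref{gauge} and Theorem~\ref{T2}. The prolongation of $Q$ then has the component $\eta_t+(\theta-\tau_t)u_t-\xi_tu_x$ along $u_t$ and the component $D_x^j\eta-j\xi_xu_j$ along~$u_j$. Splitting the invariance criterion with respect to $u_1,\dots,u_r$, we get the classifying equations
\begin{align}
&QA^j=(j\xi_x-\tau_t)A^j-\sum_{i>j}\binom ijA^i\p_x^{i-j}\theta+\delta_{1j}\xi_t,\qquad j=1,\dots,r,\tag{C$_j$}\\
&QB=(\theta-\tau_t)B-\eta_t-\sum_{i=1}^rA^i\p_x^i\eta.\tag{C$_0$}
\end{align}

\subsection{Group classification of the general class}

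In this subsection $A^r=1$, and case numbers refer to Table~1. Equations (C$_r$) and (C$_{r-1}$) become
\[
\xi=\frac{\tau_t}rx+\chi(t),\qquad QA^{r-1}+\frac{\tau_t}rA^{r-1}=-r\theta_x.
\]
We call $Q$ {\it vertical} if $\tau=\chi=0$. Note that $\theta_x=0$ if $Q$ is vertical or if $A^{r-1}=0$.

Let $\fp$ be the ideal of $\fg$ singled out by $\tau=0$, and let $\ft$ be the algebra of the projections $\tau\p_t$ of elements of~$\fg$. The numbers
\[
m=\dim\fp,\qquad n=\dim\ft
\]
are $G^\sim$-invariant, and $\dim\fg=m+n$. We put $D=rt\p_t+x\p_x$. After three preparatory steps we go through the values of~$m$.

\step{Straightening of a symmetry}
If $\tau\ne0$, we may assume $\tau>0$. Take $T_t=1/\tau$ and $X^1=\tau^{-1/r}$, and solve the linear equations
\[
\tau X^0_t+\chi X^1=0,\qquad QU^1+\theta U^1=0,\qquad QU^0+\psi U^1=0.
\]
The resulting transformation maps $Q$ to $\p_t$. We can choose $U^1=U^1(t)$ if $\theta_x=0$, and $U^0=0$ if $\psi=0$. If $\tau=0$ and $\chi\ne0$, then $X^1=1/\chi$, $T_t=\chi^{-r}$ and the same equations for $U^1$ and $U^0$ map $Q$ to~$\p_x$.

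\step{The algebra $\ft$}
Set $A^{r-1}=0$, which does not affect $\tau$ and~$\chi$. If $A^1_u=0$, then (C$_1$) expresses $\xi_t=\tau_{tt}x/r+\chi_t$ linearly in terms of $\tau,\tau_t,\chi$. If $A^1_u\ne0$, then (C$_1$) expresses $\eta-\xi_t/A^1_u$ in this way. Substituting this $\eta$ into (C$_0$), we express $\xi_{tt}$ linearly in terms of $\tau,\tau_t,\tau_{tt},\chi,\chi_t$.

In either case, fixing $u$ and two values of $x$ yields a linear system of ordinary differential equations for $(\tau,\chi)$ that is solved for the highest derivatives. So $n$ is finite. By Lie's classification of finite-dimensional algebras of vector fields on the line~\cite{Olver}, $n\le3$, and a change of $t$ brings a nonzero $\ft$ to one of the forms
\begin{equation}\label{Lie}
\langle\p_t\rangle,\qquad\langle\p_t,t\p_t\rangle,\qquad\langle\p_t,t\p_t,t^2\p_t\rangle.
\end{equation}

\step{Vertical symmetries}
Suppose that $\eta\p_u\in\fg$ with $\eta\ne0$. Equations (C$_j$) give $A^j_u=0$ for all~$j$, so $B_{uu}\ne0$. The $u$-derivative of (C$_0$) is $\eta B_{uu}=-\theta_t$, and hence $\theta_t\ne0$. Taking $u+\psi/\theta$ as the new dependent variable, we set $\psi=0$. Then (C$_0$) integrates to
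\begin{equation}\label{vert}
A^j=A^j(t,x),\qquad B=\mu(t)u\ln u+b(t,x)u,\qquad \mu=-\theta_t/\theta\ne0.
\end{equation}
This form is preserved by the transformations with $U^0=0$ and $U^1>0$.

For an arbitrary symmetry of such an equation, the coefficients of $\ln u$ and $u\ln u$ in (C$_0$) give $\psi=0$ and $(\tau\mu)_t=0$. Thus $n\le1$. The vertical symmetries are the constant multiples of $\Theta u\p_u$, where
\[
\Theta=\exp\Big(-\int\mu\,{\rm d}t\Big).
\]
In the gauge $A^{r-1}=0$ the elements of $\fp$ have the form $\chi(t)\p_x+\theta(t)u\p_u$, so they commute.

If there are no nonzero vertical symmetries, the elements of $\fp$ commute as well, because their commutators are vertical. Therefore {\it $\fp$ is always abelian}.

\step{The case $m\ge2$}
The vertical symmetries span at most one dimension, so $\fp$ contains an element with $\chi\ne0$. We straighten it to $\p_x$. The coefficients of the equation and, since $\fp$ is abelian, the components of all elements of $\fp$ are then independent of~$x$. For these elements the classifying equations are
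\begin{equation}\label{Peq}
\eta A^j_u=\delta_{1j}\chi_t,\qquad \eta B_u=\theta B-\eta_t.
\end{equation}
Take an element of $\fp$ outside $\langle\p_x\rangle$. By~\eqref{Peq} it has $\eta\ne0$, and so $A^j=A^j(t)$ for $j\ge2$.

If $\theta=0$, then $A^1=a(t)u+w(t)$ and $B$ is affine in~$u$. A time-dependent affine change of~$u$ removes $B$, and a time-dependent shift of $x$ then removes~$w$. We obtain Case~8, where $a\ne0$ by nonlinearity.

If $\theta\ne0$, we shift $u$ to set $\psi=0$ and find $A^1=a(t)\ln u+w(t)$, $B=\mu(t)u\ln u+b(t)u$. A time-dependent scaling of $u$ and shift of $x$ remove $b$ and~$w$. We obtain Case~9, where $(a,\mu)\ne(0,0)$.

For the equation of Case~8 the system~\eqref{Peq} reads $\theta=0$, $\psi_t=0$, $\chi_t=a\psi$. For that of Case~9 it reads $\psi=0$, $\theta_t=-\mu\theta$, $\chi_t=a\theta$. Hence $m=2$, and $\fp$ is the algebra given in the table. It remains to examine these two families for $n\ge1$.

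\step{Extensions of Case~8}
The coefficient of $u^2$ in (C$_0$) gives $\theta_x=0$ for all symmetries. We bring $\ft$ to a form~\eqref{Lie} and straighten an element with $\tau=1$ to $\p_t$, using $U^1=U^1(t)$. By~\eqref{trA}, the functions $A^1_u$ and $A^j$, $j\ge2$, still depend at most on~$t$. As $\p_t\in\fg$, they are constants, and we write $A^j=\gamma_j$ for $j\ge2$. Taking $A^1$ as the new dependent variable, we get $A^1=u$.

The elements of $\fp$ still have $\theta=0$, and now they satisfy
\[
\psi=\chi_t,\qquad \chi B_x+\chi_tB_u=-\chi_{tt}.
\]
The last equation holds for two functions $\chi$ with nonzero Wronskian. So $B_x$ and $B_u$ depend at most on~$t$, and therefore they are constant: $B=\mu u+\kappa x+c$. The change $\tilde x=x+X^0$, $\tilde u=u+X^0_t$ with $X^0_{tt}+\mu X^0_t+\kappa X^0=c$ removes~$c$. This gives the equation of Case~13.

For this equation (C$_1$) yields $\eta=(1/r-1)\tau_tu+\xi_t$. The other classifying equations reduce to
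\begin{equation}\label{kdv}
\begin{split}
&\gamma_j\tau_t=0\quad(2\le j<r),\qquad (r-2)\tau_{tt}=r\mu\tau_t,\\
&\tau_{ttt}+\mu\tau_{tt}+2r\kappa\tau_t=0,\qquad \chi_{tt}+\mu\chi_t+\kappa\chi=0.
\end{split}
\end{equation}
If $n=1$, we have Case~13. If $n\ge2$, then $\tau=t$ is a solution by~\eqref{Lie}. Hence $\gamma_j=\mu=\kappa=0$ and $\tau_{tt}=0$, which is Case~15.

\step{Extensions of Case~9}
If $a\ne0$, the coefficients of $1/u$ and $\ln u$ in (C$_1$) give $\psi=0$ and $\tau a_t=(1/r-1)\tau_ta$. If $a=0$, the equation has the form~\eqref{vert}. In both situations $\psi=0$ for all symmetries and $n\le1$.

Let $n=1$. We set $A^{r-1}=0$ and straighten an element with $\tau\ne0$ to $\p_t$, using $U^1=U^1(t)$ and $U^0=0$. The ideal $\fp$ is then spanned by two fields $\chi(t)\p_x+\theta(t)u\p_u$. They are linearly independent at each point, as they were in Case~9. With $B=u\beta$, each of them satisfies
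\[
\chi A^j_x+\theta uA^j_u=\delta_{1j}\chi_t,\qquad \chi\beta_x+\theta u\beta_u=-\theta_t.
\]
It follows that $A^j$ is constant for $j\ge2$. The functions $A^1_x$, $uA^1_u$, $\beta_x$ and $u\beta_u$ depend at most on~$t$, so they are constant too. Thus
\[
A^1=a\ln u+\lambda x+c_1,\qquad \beta=\mu\ln u+\kappa x+c_0.
\]
The change $\tilde x=x+X^0(t)$, $\tilde u=e^{Y(t)}u$ with $X^0_t=\lambda X^0+aY-c_1$ and $Y_t=c_0-\kappa X^0-\mu Y$ removes $c_0$ and~$c_1$. We obtain Case~14.

\step{The case $m=1$}
If $\fp$ is vertical, the equation has the form~\eqref{vert} and $n\le1$. The value $n=0$ gives Case~3. For $n=1$, straightening with $U^0=0$ gives Case~7.

Otherwise we may assume $\fp=\langle\p_x\rangle$, and $n=0$ gives Case~2. For any $Q\in\fg$ the commutator $[\p_x,Q]=(\tau_t/r)\p_x+\eta_x\p_u$ lies in $\fp$. Hence $\tau_{tt}=0$, $\eta_x=0$ and $n\le2$.

An element with $\tau\ne0$ can be normalized to have $\tau=1$ or, after a shift of~$t$, $\tau=rt$. A transformation $\tilde x=x+X^0(t)$, $\tilde u=U^1(t)u+U^0(t)$ preserves $\p_x$ and reduces this element to $\p_t$ or~$D$, respectively. For $n=1$ this gives Cases~5 and~6.

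For $n=2$ the algebra is spanned by $\p_t$, $\p_x$ and $Q=D+\chi(t)\p_x+\eta(t,u)\p_u$. The condition $[\p_t,Q]-r\p_t\in\fp$ implies $\eta_t=0$ and $\chi=ct$, up to adding a multiple of $\p_x$ to~$Q$. The boost $\tilde x=x-ct/(r-1)$ removes~$c$. The coefficients now depend on $u$ only and satisfy
\[
\eta A^j_u=(j-r)A^j,\qquad \eta B_u=(\theta-r)B.
\]
In particular, $A^{r-1}=0$. If $\eta=0$, the equation is $u_t+u_r=0$, which is linear. Otherwise an affine change of $u$ gives $\eta=-u/q$ or $\eta=-1$, and integration leads to Cases~11 and~12.

\step{The case $m=0$}
Here $\fg\cong\ft$, and we take $\ft$ in a form~\eqref{Lie}. The values $n=0$ and $n=1$ give Cases~0 and~1.

For $n\ge2$ the algebra contains $\p_t$ and an element $Q_2=D+\chi\p_x+\eta\p_u$ with $[\p_t,Q_2]=r\p_t$. So $\chi$ is constant and $\eta_t=0$. A shift of $x$ and a transformation $\tilde u=U^1(x)u+U^0(x)$ reduce $Q_2$ to~$D$. Then
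\[
A^j=x^{j-r}\alpha^j(u),\qquad B=x^{-r}\beta(u).
\]
For $n=2$ this is Case~4.

For $n=3$ there is one more element $Q_3=rt^2\p_t+(2tx+\chi)\p_x+\eta\p_u$. The relation $[\p_t,Q_3]=2D$ gives $\chi_t=\eta_t=0$. The relation $[D,Q_3]=rQ_3$ then gives $\chi=0$ and $\eta=x^r(c_1u+c_0)$. Equation (C$_{r-1}$) reduces to $\theta_x=0$, so $c_1=0$. The remaining classifying equations are
\[
c_0\alpha^j_u=2\delta_{1j},\qquad c_0\beta_u=-c_0\sum_{j=1}^r\frac{r!}{(r-j)!}\alpha^j,\qquad\text{where}\quad\alpha^r=1.
\]
Thus $c_0\ne0$, and $\alpha^j=\gamma_j$ is constant for $j\ge2$. Taking $\alpha^1$ as the new dependent variable, we get $c_0=2$ and Case~10.

\begin{table}[t!]\footnotesize\renewcommand{\arraystretch}{1.75}
\centering
\textbf{Table~1.} Lie symmetries of the equations~\eqref{E}, written as $u_t+u_r+H=0$, up to $G^\sim$-equivalence.\\[2ex]
\begin{tabular}{|c|c|l|l|}
\hline
no.&$(m,n)$&\hfil$H$&\hfil Basis of $\fg$\\ \hline
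0&$(0,0)$&$\sum A^j(t,x,u)u_j+B(t,x,u)$&none\\ \hline
1&$(0,1)$&$\sum A^j(x,u)u_j+B(x,u)$&$\p_t$\\
2&$(1,0)$&$\sum A^j(t,u)u_j+B(t,u)$&$\p_x$\\
3&$(1,0)$&$\sum A^j(t,x)u_j+\mu(t)u\ln u+b(t,x)u$&$\Theta u\p_u$\\ \hline
4&$(0,2)$&$\sum x^{j-r}\alpha^j(u)u_j+x^{-r}\beta(u)$&$\p_t,\ D$\\
5&$(1,1)$&$\sum\alpha^j(u)u_j+\beta(u)$&$\p_t,\ \p_x$\\
6&$(1,1)$&$\sum|t|^{j/r-1}\alpha^j(u)u_j+t^{-1}\beta(u)$&$\p_x,\ D$\\
7&$(1,1)$&$\sum A^j(x)u_j+\mu u\ln u+b(x)u$&$\p_t,\ e^{-\mu t}u\p_u$\\
8&$(2,0)$&$\sum'A^j(t)u_j+a(t)uu_x$&$\p_x,\ (\int a\,{\rm d}t)\p_x+\p_u$\\
9&$(2,0)$&$\sum'A^j(t)u_j+a(t)u_x\ln u+\mu(t)u\ln u$&$\p_x,\ (\int a\Theta\,{\rm d}t)\p_x+\Theta u\p_u$\\ \hline
10&$(0,3)$&$\sum'\gamma_jx^{j-r}u_j+x^{1-r}uu_x+x^{-r}(\kappa-\Gamma u-\frac r2u^2)$&$\p_t,\ D,\ rt^2\p_t+2tx\p_x+2x^r\p_u$\\
11&$(1,2)$&$\sum\gamma_ju^{(r-j)q}u_j+\gamma_0u^{rq+1}$&$\p_t,\ \p_x,\ qD-u\p_u$\\
12&$(1,2)$&$\sum\gamma_je^{(r-j)u}u_j+\gamma_0e^{ru}$&$\p_t,\ \p_x,\ D-\p_u$\\
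13&$(2,1)$&$\sum'\gamma_ju_j+uu_x+\mu u+\kappa x$&$\p_t,\ \chi^i\p_x+\chi^i_t\p_u\ \ (i=1,2)$\\
14&$(2,1)$&$\sum'\gamma_ju_j+(a\ln u+\lambda x)u_x+(\mu\ln u+\kappa x)u$&$\p_t,\ \chi^i\p_x+\theta^iu\p_u\ \ (i=1,2)$\\ \hline
15&$(2,2)$&$uu_x$&$\p_t,\ \p_x,\ t\p_x+\p_u,\ D+(1-r)u\p_u$\\ \hline
\end{tabular}\\[2ex]
\parbox{155mm}{Here $\sum$ runs over $1\le j<r$ and $\sum'$ over $2\le j<r$. The coefficient of $u_{r-1}$ does not depend on~$u$, and $\gamma_{r-1}=0$ in Cases~11, 12 and~14. Parameters in $H$ written without arguments are constants, $q\ne0$, and values making the equation linear are excluded. Further, $D=rt\p_t+x\p_x$, $\Theta=\exp(-\int\mu\,{\rm d}t)$ and $\Gamma=r!+\sum'\gamma_jr!/(r-j)!$. In Case~13 the $\chi^i$ form a fundamental set of solutions of $\chi_{tt}+\mu\chi_t+\kappa\chi=0$. In Case~14 the $(\chi^i,\theta^i)$ form one for the system $\chi_t=\lambda\chi+a\theta$, $\theta_t=-\kappa\chi-\mu\theta$.}
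\end{table}

\step{Inequivalence of the cases}
Only cases with the same pair $(m,n)$ have to be compared. A vertical symmetry distinguishes Case~3 from Case~2, and Case~7 from Cases~5 and~6. The algebra is abelian in Case~5 and not in Case~6. Cases~8 and~13 lie in $\mathcal P_1$, whereas Cases~9 and~14 do not. Finally, a symmetry that fixes a point $(t,x)$ acts on $u$ by dilations in Case~11 and by translations in Case~12.

\step{Maximality}
By the above analysis, the algebra in one of Cases~10--14 can fail to be maximal only if the equation is equivalent to that of Case~15. The latter lies in $\mathcal P_1$ and has a solvable algebra. This rules out Case~10, whose algebra is ${\rm sl}(2,\mathbb R)$, and Cases~12 and~14, which lie outside~$\mathcal P_1$.

An equation of Case~11 lies in $\mathcal P_1$ exactly when
\begin{equation}\label{ex11}
q=\frac1{r-1},\qquad \gamma_j=0\quad\text{for all}\quad j\ne1,
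\end{equation}
and then it is the equation of Case~15 up to scaling. In Case~13, the second equation of~\eqref{kdv} makes $\tau_t$ proportional to $e^{r\mu t/(r-2)}$. So a solution with $\tau_t\ne0$ exists exactly when
\begin{equation}\label{ex13}
\gamma_2=\dots=\gamma_{r-1}=0,\qquad (r-2)^2\kappa+(r-1)\mu^2=0.
\end{equation}

We also check that each of Cases~0--9 contains an equation for which the listed algebra is maximal. Lower-order coefficients that are not mentioned are zero.
\begin{itemize}\itemsep0pt
\item If $A^1=c(t,x)(e^u+u^2)$ with $c\ne0$, then (C$_1$) gives $\eta=\xi_t=0$. So $\fg$ is a subalgebra of $\langle\p_t,\p_x,D\rangle$, and it is proper by nonlinearity. This settles Cases~4--6. For $c=1$ we also get $\tau_t=0$, and the choices $B=tx$, $B=x$, $B=t$ settle Cases~0, 1, 2.
\item If $B=u\ln u$, then $\tau_t=0$. Equation (C$_1$) gives $\tau=\chi=0$ for $A^1=tx^2$ and $\chi=0$ for $A^1=x^2$. This settles Cases~3 and~7.
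\item In Case~8 take $a=1$ and $A^{r-1}=t$. Then $t\tau_t+r\tau=0$ and $\tau_{tt}=0$, so $\tau=0$.
\item In Case~9 take $a=1$ and $\mu=t$. Then $\tau_t=0$ and $(t\tau)_t=0$, so $\tau=0$.
\end{itemize}

This completes the proof of the main theorem.

\begin{theorem}\label{T3}
Let $r\ge3$. Every nonlinear equation~\eqref{E} is mapped by a transformation from $G^\sim$ to an equation of Table~1 whose maximal Lie invariance algebra is the one listed beside it. The number of the case is uniquely determined, and every case occurs. In Cases~10--15 the listed algebra is maximal for all parameter values, except for~\eqref{ex11} in Case~11 and~\eqref{ex13} in Case~13.

In particular, $\dim\fg\le4$, with equality if and only if the equation is equivalent to $u_t+uu_x+u_r=0$.
\end{theorem}

Since the subclasses $\mathcal P_d$ are invariant, their classifications are read off from Table~1. For $d\ge2$, only Cases~0--2, 4--6 and~11 meet $\mathcal P_d$. In Case~11 we need $q=d/(r-1)$ and $\gamma_j=0$ for $j\ge2$. Also $\gamma_0=0$, because $rq+1>d+1$. This gives the following statement, which for $d=2$ covers Gardner equations with arbitrary dissipation, damping and forcing.

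\begin{corollary}\label{C1}
An equation from $\mathcal P_d$, $d\ge2$, has $\dim\fg\le3$, with equality if and only if it is equivalent to $u_t\pm u^du_x+u_r=0$. The other equations from $\mathcal P_d$ with $\fg\ne0$ belong to Cases~1, 2, 4, 5 and~6.
\end{corollary}

\subsection{Group classification of Gardner equations}

The transformations leading to Table~1 do not preserve the form~\eqref{G}. We now find the coefficients $f$, $k$ and $g$ themselves; the labels G1--G15 refer to Table~2.

By Corollary~\ref{C1}, there are no nonzero vertical symmetries, and $\dim\fg\le3$ with equality only for the equations equivalent to G15. Applying Theorem~\ref{T2} to G15, we see that these are exactly the equations with
\begin{equation}\label{mkdv}
g_x=0,\qquad f/g={\rm const},\qquad k/g={\rm const}.
\end{equation}
From now on $\dim\fg$ is one or two.

By Theorem~\ref{T2}, $\xi_{xx}=0$ and $\eta=\nu u+\sigma$ with constants $\nu$ and~$\sigma$. Equations (C$_r$) and (C$_1$) take the form
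\begin{equation}\label{Gcl}
\begin{split}
&Qg=(r\xi_x-\tau_t)g,\qquad Qf=(\xi_x-\tau_t-2\nu)f,\\
&Qk=(\xi_x-\tau_t-\nu)k-2\sigma f,\qquad \xi_t=\sigma k,
\end{split}
\end{equation}
and the other classifying equations hold identically. If $\sigma\ne0$, the last two equations show that $k$, and then $f$, are affine in~$x$.

The map $\rho\colon Q\mapsto\eta\p_u$ is a homomorphism from $\fg$ to $\langle\p_u,u\p_u\rangle$. We split the analysis according to its image.

\step{The case $\p_u\notin\rho(\fg)$}
The image is zero or is spanned by $(u-c)\p_u$. If $c\ne0$, then $f$ and $k$ are affine in~$x$, and Theorem~\ref{T2} provides a transformation with $\tilde u=u-c$. We may therefore assume that $\sigma=0$ for all symmetries, so that
\[
Q=\tau(t)\p_t+(c_1x+c_0)\p_x+\nu u\p_u
\]
with constants $c_0$ and~$c_1$. We simplify such fields by changes of~$t$, constant affine changes of~$x$ and scalings of~$u$. Once the algebra is fixed, the equations~\eqref{Gcl} are three uncoupled first-order equations, whose solutions are given in the table.

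Let $\dim\fg=1$. If $\tau=0$, then $\xi$ reduces to $1$ or~$x$. Removing the time-dependent factor of $g$ by a change of~$t$, we get G1 and G2. If $\tau\ne0$, we make $\xi$ equal to $0$, $1$ or~$x$ and then set $\tau=1$. This gives G3 and G4.

Let $\fg$ be two-dimensional and abelian. Commuting affine vector fields on the $x$-line are proportional, so some nonzero element of $\fg$ has $\xi=0$. It is not vertical and hence reduces to $\p_t+\mu u\p_u$. The second basis element has constant $\tau$, and we may take $\tau=0$ and $\xi\in\{1,x\}$ for it. This gives G6 and G7.

Let $\fg=\langle Q_1,Q_2\rangle$ with $[Q_1,Q_2]=Q_1$. Being a commutator, $Q_1$ has $c_1=\nu=0$. It therefore reduces to one of three fields.
\begin{itemize}\itemsep0pt
\item $Q_1=\p_x$. Then we can set $g=1$. The field $Q_2$ has $\xi_x=1$, and $\tau_t=r$ by~\eqref{Gcl}. This gives G8.
\item $Q_1=\p_t$. Then $Q_2$ can be taken with $\tau=t$, and $\xi g_x=(r\xi_x-1)g$ forces $\xi\ne0$. The alternatives $\xi=1$ and $\xi=x/\mu$ give G9 and G10.
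\item $Q_1=\p_t+\p_x$. After shifts of $t$ and $x$ we have $Q_2=t\p_t+x\p_x+\nu u\p_u$. This gives G11.
\end{itemize}

\step{The case $\p_u\in\rho(\fg)$}
Now $f$ and $k$ are affine in $x$, and $\fg$ contains $Q_0=\tau\p_t+\xi\p_x+\p_u$. Suppose that $\tau=0$. Then $2f=\xi_xk-\xi k_x$ does not depend on~$x$. The equation for $f$ gives $\xi_x=0$, hence $k_x=\xi_{tx}=0$ and $f=0$, a contradiction. So we can set $\tau=1$.

We use a mapping to equations with forcing, an idea applied with a different transformation in~\cite{VKS}. Let $x=X(t,y)$ be the flow defined by $X_t=\xi(t,X)$, which is affine in the initial value~$y$, and put $v=u-t$. In the variables $(t,y,v)$ we have $Q_0=\p_t$, and the equation becomes
\begin{equation}\label{M}
v_t+\big(\hat f(y)v^2+\hat k(y)v+\hat p(y)\big)v_y+\hat g(y)\p_y^rv+1=0.
\end{equation}
Here $\hat f$, $\hat k$ and $\hat p$ are affine functions, $\hat f\hat g\ne0$, and
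\begin{equation}\label{back}
f=X_y\hat f,\quad k=X_y(\hat k-2t\hat f),\quad g=X_y^{\,r}\hat g,\qquad X_t+(t^2\hat f-t\hat k+\hat p)X_y=0.
\end{equation}
Conversely, for any equation~\eqref{M} the last relation in~\eqref{back} has a solution with $X_{yy}=0$ and $X_y\ne0$, found by two quadratures. This solution maps~\eqref{M} into the class~\eqref{G}. For $\dim\fg=1$ we obtain G5.

Let $\dim\fg=2$. For an affine function $\zeta(y)$, define the operator $M\varphi=\zeta\varphi_y-\zeta_y\varphi$ on the two-dimensional space of affine functions of~$y$. Its eigenvalues are $0$ and $-\zeta_y$.

Suppose first that $\rho(\fg)=\langle\p_u\rangle$. The kernel of $\rho$ is then an ideal $\langle Q_1\rangle$, and we write $[Q_0,Q_1]=-\mu Q_1$. In the new variables $Q_1=e^{-\mu t}(c\,\p_t+\zeta(y)\p_y-c\,\p_v)$ with a constant~$c$. With $N=M-\mu c$, equation (C$_1$) for~\eqref{M} splits into
\[
N\hat f=0,\qquad N\hat k=2c\hat f,\qquad N\hat p=c\hat k-\mu\zeta.
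\]
If $c\ne0$, the first two equations show that $N$ is nilpotent with image $\langle\hat f\rangle$. As $-\mu c$ is an eigenvalue of~$N$, we get $\mu=0$. The third equation then gives $\hat k\in\langle\hat f\rangle$, which contradicts the second. Thus $c=0$, and $\zeta$ reduces to $1$ or~$y$.
\begin{itemize}\itemsep0pt
\item If $\zeta=1$, then $\hat f$, $\hat k$, $\hat g$ and $\hat p+\mu y$ are constant. A shift of $v$, a time-dependent shift of~$y$ and a scaling of $y$ give $(\hat f,\hat k,\hat p,\hat g)=(1,0,-\mu y,\gamma)$. Then $X=e^{\mu t}y-\int t^2e^{\mu t}{\rm d}t$, and we obtain G12.
\item If $\zeta=y$, then $\mu=0$, the functions $\hat f$, $\hat k$, $\hat p$ are proportional to~$y$, and $\hat g$ is proportional to~$y^r$. A shift of $v$, a time-dependent scaling of $y$ and a joint scaling of $t$ and $v$ give $(\hat f,\hat k,\hat p,\hat g)=(y,0,0,\gamma y^r)$. Then $X=ye^{-t^3/3}$, and we obtain G13.
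\end{itemize}

Suppose now that $\rho(\fg)=\langle\p_u,u\p_u\rangle$. The element $Q_1$ with $\eta=u$ satisfies $[Q_0,Q_1]=Q_0$. After subtracting a multiple of $Q_0$ and shifting $v$, it becomes $t\p_t+\zeta(y)\p_y+v\p_v$. Equation (C$_1$) splits into
\[
M\hat f=-3\hat f,\qquad M\hat k=-2\hat k,\qquad M\hat p=-\hat p.
\]
Hence $\zeta=3y$ after a shift of~$y$, the function $\hat f$ is constant, and $\hat k=\hat p=0$. Equation (C$_r$) gives $\hat g=\gamma y^{r-1/3}$, and a joint scaling of $t$ and $v$ makes $\hat f=1$. Then $X=y-t^3/3$, and we obtain G14.

Under the restrictions stated below Table~2, no equation of G6--G14 satisfies~\eqref{mkdv}. Their algebras are therefore maximal, and the next theorem is proved.

\begin{table}[t!]\footnotesize\renewcommand{\arraystretch}{1.75}
\centering
\textbf{Table~2.} Lie symmetries of the Gardner equations~\eqref{G}.\\[2ex]
\begin{tabular}{|c|c|c|c|l|}
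\hline
no.&$f$&$k$&$g$&\hfil Basis of $\fg$\\ \hline
G1&$F(t)e^{-2\nu x}$&$K(t)e^{-\nu x}$&$1$&$\p_x+\nu u\p_u$\\
G2&$F(t)x^{1-2\nu}$&$K(t)x^{1-\nu}$&$x^r$&$x\p_x+\nu u\p_u$\\
G3&$e^{-2\nu t}F(x-st)$&$e^{-\nu t}K(x-st)$&$G(x-st)$&$\p_t+s\p_x+\nu u\p_u$\\
G4&$e^{(1-2\nu)t}F(xe^{-t})$&$e^{(1-\nu)t}K(xe^{-t})$&$e^{rt}G(xe^{-t})$&$\p_t+x\p_x+\nu u\p_u$\\
G5&$X_y\hat f$&$X_y(\hat k-2t\hat f)$&$X_y^{\,r}\hat g$&$\p_t+X_t\p_x+\p_u$\\ \hline
G6&$\varepsilon e^{-2\mu t-2\nu x}$&$\kappa e^{-\mu t-\nu x}$&$1$&$\p_t+\mu u\p_u,\ \p_x+\nu u\p_u$\\
G7&$\varepsilon e^{-2\mu t}x^{1-2\nu}$&$\kappa e^{-\mu t}x^{1-\nu}$&$x^r$&$\p_t+\mu u\p_u,\ x\p_x+\nu u\p_u$\\
G8&$\varepsilon|t|^{(1-r-2\nu)/r}$&$\kappa|t|^{(1-r-\nu)/r}$&$1$&$\p_x,\ rt\p_t+x\p_x+\nu u\p_u$\\
G9&$\varepsilon e^{-(1+2\nu)x}$&$\kappa e^{-(1+\nu)x}$&$e^{-x}$&$\p_t,\ t\p_t+\p_x+\nu u\p_u$\\
G10&$\varepsilon x^{1-\mu-2\nu}$&$\kappa x^{1-\mu-\nu}$&$x^{r-\mu}$&$\p_t,\ \mu t\p_t+x\p_x+\nu u\p_u$\\
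G11&$\varepsilon(x-t)^{-2\nu}$&$\kappa(x-t)^{-\nu}$&$\gamma(x-t)^{r-1}$&$\p_t+\p_x,\ t\p_t+x\p_x+\nu u\p_u$\\
G12&$e^{\mu t}$&$-2te^{\mu t}$&$\gamma e^{r\mu t}$&$\p_x,\ \p_t+(\mu x+\int k\,{\rm d}t)\p_x+\p_u$\\
G13&$x$&$-2tx$&$\gamma x^r$&$x\p_x,\ \p_t-t^2x\p_x+\p_u$\\
G14&$1$&$-2t$&$\gamma(x+t^3/3)^{r-1/3}$&$\p_t-t^2\p_x+\p_u,\ t\p_t+3x\p_x+u\p_u$\\ \hline
G15&$\varepsilon$&$0$&$1$&$\p_t,\ \p_x,\ rt\p_t+x\p_x-\frac{r-1}2u\p_u$\\ \hline
\end{tabular}\\[2ex]
\parbox{155mm}{Here $F$, $K$, $G$ are arbitrary functions with $FG\ne0$; $\gamma$, $\kappa$, $\mu$, $\nu$ are constants with $\gamma\ne0$; $\varepsilon=\pm1$ and $s\in\{0,1\}$. In G5 the variable $y$ is defined by $x=X(t,y)$, see~\eqref{M} and~\eqref{back}. In G6, $(\mu,\nu)\ne(0,0)$. In G8, $(2\nu,\kappa)\ne(1-r,0)$. In G10, $\mu\ne0$ and $(\mu,2\nu,\kappa)\ne(r,1-r,0)$.}
\end{table}

\begin{theorem}\label{T4}
Let $r\ge3$. The maximal Lie invariance algebra of an equation~\eqref{G} is at most three-dimensional. It is three-dimensional if and only if~\eqref{mkdv} holds, and then the equation is point-equivalent to G15. It is two-dimensional if and only if the equation is point-equivalent to one of G6--G14. If it is one-dimensional, the equation is point-equivalent to one of G1--G5.
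\end{theorem}

The algebras in different rows of Table~2 are not related by the transformations of Theorem~\ref{T2} with $c=0$. If $\rho(\fg)=\langle u\p_u\rangle$ for both equations, then $c=0$ is forced. The rows with $\p_u\in\rho(\fg)$ are separated from each other by $\dim\fg$, $\dim\rho(\fg)$ and the condition $g_x=0$. So, when the listed algebras are maximal, equations from different rows can be equivalent only if $\rho(\fg)=0$. The first example shows that this does happen.

\begin{example}
The equation $u_t+u^2u_x+x^{r-1}u_r=0$ belongs to G10 with $\mu=1$ and $\nu=0$. The transformation $\tilde t=-t$, $\tilde x=x-t$, $\tilde u=u-1$ maps it to the equation with $\tilde f=-1$, $\tilde k=-2$ and $\tilde g=-(\tilde x-\tilde t)^{r-1}$, which belongs to G11 with $\nu=0$.
\end{example}

\begin{example}
Let $r=3$ and let the coefficients depend on $t$ only. Up to scalings and shifts, Cases~0, I.1, II, III and~IV of~\cite[Table~2]{VKS} are, respectively, G1 with $\nu=0$, G8, G6 with $\nu=0$, G12 with $\mu=0$, and G15. In G12 with $\mu\ne0$, the change $\tilde t=\gamma e^{3\mu t}/(3\mu)$ gives
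\[
\tilde g=1,\qquad \tilde f=\lambda_1|\tilde t|^{-2/3},\qquad \tilde k=(\lambda_2+\lambda_3\ln|\tilde t|)|\tilde t|^{-2/3}
\]
with constants $\lambda_i$, $\lambda_1\lambda_3\ne0$. Up to equivalence this is the remaining Case~I.2 of that table. Thus Cases~I.2 and~III of~\cite{VKS} belong to a single family.
\end{example}

\section*{Conclusion}

We have classified the Lie symmetries of the nonlinear equations~\eqref{E} for every order $r\ge3$. The list of fifteen cases has the same structure for all orders. It shows that an algebra of dimension three or four forces a polynomial, power, exponential or logarithmic dependence on~$u$ and leaves only constant parameters in the canonical equation.

The part of Table~1 lying in $\mathcal P_1$, which includes Cases~8, 10, 13 and~15, is not new. A transformation $\tilde u=U^1u$ removes the $u^2$ term from $B$ and maps $\mathcal P_1$ into the class of~\cite{OBP}. Particular equations with power, exponential and logarithmic convection and $x$-independent coefficients are also known, see~\cite{GRRA,VZMB,Vin}, and for $r=3$ the class~\eqref{E} maps into the wider class of~\cite{GLZ}. The contribution of Theorem~\ref{T3} is the complete list for arbitrary nonlinearities, arbitrary dependence on $(t,x)$ and arbitrary order.

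For Gardner equations, Theorem~\ref{T4} removes both restrictions of~\cite{VKS}, namely $r=3$ and the independence of the coefficients of~$x$. Dependence on $x$ produces no new three-dimensional algebra. It does add six families with two-dimensional algebras (G7, G9--G11, G13 and G14) and enlarges the family G6. Second-order equations, and equations whose two leading coefficients depend on~$u$, are not covered here.

\end{document}
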